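\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[Zero-sum problems in rank three]{Direct zero-sum problems for groups of rank three with a large second invariant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\eta$-constant and the Erd\H{o}s--Ginzburg--Ziv constant of $C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$, where $n_1\mid n_2\mid n_3$, as soon as $n_2/n_1$ exceeds an absolute constant. The integers $n_1$ and $n_3/n_2$ are arbitrary, no condition is imposed on prime factors, and Property D is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. Its Erd\H{o}s--Ginzburg--Ziv constant $\mathsf s(G)$ is the least length that forces a sequence over $G$ to contain $\exp(G)$ terms with sum $0$. Asking instead for a non-empty zero-sum subsequence with at most $\exp(G)$ terms gives the constant $\eta(G)$, and dropping the bound on the number of terms gives the Davenport constant $\mathsf D(G)$. Background can be found in \cite{GG,GH}.

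Since Reiher's proof of Kemnitz' conjecture \cite{Re}, all three constants are known in rank at most two. For $G\simeq C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $n_1\mid n_2\mid n_3$, Girard and Schmid \cite{GS} treated the case $n_1=2$. They found $\eta(G)$, and they found $\mathsf s(G)$ provided that $n_2=n_3$ or that $n_2/2$ has Property D.

Here we obtain $\eta(G)$ and $\mathsf s(G)$ for every $n_1$, apart from a bounded range of the ratio $n_2/n_1$. The bound depends neither on $n_1$ nor on $n_3$. Section \ref{sec_new} contains the statements, a comparison with earlier work, and a description of what remains open.

\section{Preliminaries}

Sequences are unordered and written multiplicatively. Their terms are regarded as labelled, so that a subsequence $T\mid S$ is a set of positions, with complement $ST^{-1}$. We write $|S|$, $\sigma(S)$ and $\mathsf v_g(S)$ for the length, the sum and the multiplicity of $g$. The set of sums of subsequences of length $j$ is $\Sigma_j(S)$, and $\Sigma^*(S)=\bigcup_{j\ge0}\Sigma_j(S)$.

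A character is a homomorphism to $\T=\R/\Z$, and $\|\cdot\|$ is the distance to $0$ in $\T$. For $u\in\Z/N\Z$ we put $|u|=N\|u/N\|$. If $NG=0$, homomorphisms from subgroups of $G$ to $\Z/N\Z$ extend to $G$, and translating a sequence does not affect its zero-sum subsequences of length $N$. Every sequence over $G$ has sum $0$ after the deletion of at most $\mathsf D(G)-1$ suitable terms.

For parts (1) and (3) of the following theorem see \cite[Chapter 5]{GH} and \cite{GG}. Part (2) is from \cite{BS}. For our results in rank three, only its classical case of rank at most two is needed.

\begin{theorem}\label{known}
Let $K$ be a finite abelian group.
\begin{enumerate}
\item A sequence over $K$ of length at least $|K|$ has a non-empty zero-sum subsequence whose length is at most the largest multiplicity in the sequence. In particular, $\mathsf D(K)\le|K|$.
\item If $|K|=q\exp(K)$ with $q\le\exp(K)$, then $\mathsf D(K)\le\exp(K)+q-1$.
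\item For $n\ge2$, a sequence of length $2n-2$ over $C_n$ with no zero-sum subsequence of length $n$ equals $b^{n-1}(b')^{n-1}$, where $b'-b$ generates $C_n$.
\end{enumerate}
\end{theorem}

Kneser's theorem (see \cite{GH}) states that a sumset $Y_1+\dots+Y_s$ with trivial stabilizer has at least $1+\sum(|Y_i|-1)$ elements. Applied modulo the stabilizer, it gives the following.
\begin{itemize}
\item[\textbf{K}.] If $S$ is a sequence over $A$ and the stabilizer $B$ of $\Sigma^*(S)$ is not $A$, then at most $[A:B]-2$ terms of $S$ lie outside $B$.
\end{itemize}

We need two results on lattices. Given a finite measure on $\Z^k$, the \emph{depth} of a point is the infimum of the masses of the closed half-spaces containing it. Doignon \cite{Do} proved that finitely many convex sets in $\R^2$ share a lattice point if any four of them do. Applying this to the convex hulls of the finite sets carrying more than three quarters of the mass yields the first result.

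\begin{theorem}\label{centre}
A measure of mass $\alpha$ on $\Z^2$ has a point $c\in\Z^2$ of depth at least $\alpha/4$.
\end{theorem}

The second is White's classification of empty tetrahedra \cite{Wh}; see also \cite{MS}.

\begin{theorem}\label{white}
Let $L\subseteq\R^4$ be a lattice containing $\Z^4$ with index $r$, on which the sum of the coordinates is integral. Suppose that the unit vectors are the only points of $L$ with non-negative coordinates of sum $1$. Then, up to a permutation of the coordinates, $L=\Z^4+\Z\frac1r(1,-1,a,-a)$ with $\gcd(a,r)=1$.
\end{theorem}

Most of our arguments concern an infinite \emph{family} of groups and sequences. The symbols $O$, $o$, $\gg$ and the word ``fixed'' refer to this family, and we pass to infinite subfamilies without further mention, also in the conclusions of lemmas. An assertion such as ``$f(I)=o(N)$ for all $I$'' is uniform in $I$. Its negation thus provides one $I$ in each member of a subfamily with $|f(I)|\gg N$.

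\section{New results}\label{sec_new}

We write our groups as $C_q\oplus C_{qm}\oplus C_{qmn}$. There is an absolute constant $m_0$ for which all the statements of this section hold.

\begin{theorem}\label{eta}
Let $q\ge1$, $m\ge m_0$ and $n\ge2$. Then
\begin{align*}
\eta(C_q\oplus C_{qm}\oplus C_{qm})&=3qm+4q-6,\\
\eta(C_q\oplus C_{qm}\oplus C_{qmn})&=qmn+2qm+2q-4.
\end{align*}
\end{theorem}

\begin{theorem}\label{EGZ}
Let $q\ge1$, $m\ge m_0$ and $n\ge2$. Then
\begin{align*}
\mathsf s(C_q\oplus C_{qm}\oplus C_{qm})&=4qm+4q-7,\\
\mathsf s(C_q\oplus C_{qm}\oplus C_{qmn})&=2qmn+2qm+2q-5.
\end{align*}
\end{theorem}

In particular these groups satisfy the equality $\mathsf s(G)=\eta(G)+\exp(G)-1$, which was conjectured by Gao \cite{Ga} and is now known to fail in general \cite{WZ}.

For $q=2$ these are the formulas of \cite{GS}, proved there for all $m$, the last one under Property D. For $n=1$ the inductive method gives the values whenever $\mathsf s(C_q^3)=8q-7$, for instance when $q$ is a power of $2$; see \cite{EE}. It cannot do so for odd $q\ge3$, since then $\mathsf s(C_q^3)\ge9q-8$ by \cite{El}. For $p$-groups, the second formula of Theorem \ref{eta} follows from a theorem of Luo \cite{Lu}; related results on groups of large exponent are in \cite{GHZ,SZ}.

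The lower bounds are known \cite{EE}. Our contribution is the upper bounds, which we prove in any rank.

\begin{theorem}\label{upper}
Let $G=A_0\oplus C_M\oplus C_N$, where $\exp(A_0)\mid M\mid N$, and put $q=|A_0|$. If $M\ge m_0q$, then
\[
\mathsf s(G)\le\begin{cases}4N+4q-7&\text{if }M=N,\\ 2N+2M+2q-5&\text{if }M<N.\end{cases}
\]
\end{theorem}

Let $\mathsf D_k(G)$ be the least length forcing $k$ disjoint non-empty zero-sum subsequences.

\begin{corollary}\label{Dk}
Let $G=C_q\oplus C_{qm}\oplus C_{qmn}$ with $m\ge m_0$ and $n\ge2$. Then $\mathsf D_k(G)\le\mathsf D(G)+(k-1)qmn$ for all $k\ge1$. Equality holds if $\mathsf D(G)$ has its conjectured value $q+qm+qmn-2$.
\end{corollary}

Our proof uses compactness and gives no value for $m_0$. We do not settle the range $m<m_0$. Some restriction is necessary, because the bound of \cite{El} shows that the first formula of Theorem \ref{EGZ} fails for $m=1$ and odd $q\ge3$.

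The first half of the proof is a stability result, Lemma \ref{stable}. It builds on the expansion argument of Alon and Dubiner \cite{AD} and on the use of convex geometry and integer centerpoints by Zakharov \cite{Za}. Schlage-Puchta \cite{SP} followed a related route to prove Property D for large primes; see also the recent work of Han and Zhang \cite{HZ} on $C_n^r$. The second half turns the approximate structure into an exact count, by means of Theorem \ref{white} and a rigidity statement, Lemma \ref{rigid}.

\section{Auxiliary results}

The first lemma is a variant of a technique of Gao \cite{Ga}; compare \cite[Lemma 4.4]{GS}. Call a sequence \emph{reduced} if, in each coset of each subgroup $P$, fewer than $|P|$ of its terms differ from a most frequent term in that coset. Subsequences of reduced sequences are reduced.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item Let $C$ be a sequence in a coset of $P$, and let $v$ be a most frequent term. There is $C'\mid C$ with $|C'|>|C|-|P|$ and $jv\in\Sigma_j(C')$ for $0\le j\le|C'|$.
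\item If some sequence of length $\ell$ over $G$ has no zero-sum subsequence of length $N$, then there is a reduced one with this property.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). We may assume $v=0$. By Theorem \ref{known}(1), all but fewer than $|P|$ of the non-zero terms can be partitioned into zero-sum sequences of length at most $\mathsf v_0(C)$. Let $C'$ consist of these and of the zeros.

(2). Choose the sequence with $\sum_g\mathsf v_g^2$ maximal, and apply (1) to its terms in a coset. Replacing $C'$ by $v^{|C'|}$ creates no zero-sum subsequence of length $N$. It increases $\sum_g\mathsf v_g^2$ unless $C'=v^{|C'|}$.
\end{proof}

\begin{lemma}\label{expand}
Let $F$ be a finite abelian group, $X\subseteq F$ and $\rho\ge2$. Suppose that each non-trivial character $\chi$ of $F$ has $\|\chi(w)\|\ge1/\rho$ for some $w\in X$. If $Y\subseteq F$ and $0<|Y|\le|F|/2$, then some $w\in X$ satisfies
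$|(Y+w)\setminus Y|\gg|Y|/(\rho\log^2|F|)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $B_j$ be the set of sums of at most $j\lceil\rho\rceil$ elements of $X\cup-X$. Some $j=O(\log|F|)$ has $|B_{j+1}|\le\frac54|B_j|$. For non-trivial $\chi$ there is $b\in B_1$ with $\|\chi(b)\|\ge1/4$. Since $|B_j\triangle(B_j+b)|\le|B_j|/2$, the mean of $e^{2\pi i\chi}$ over $B_j$ has modulus at most $1/2$. By Fourier inversion, $F$ is a sum of $O(\log|F|)$ copies of $B_j$.

By averaging, some $z\in F$ has $|(Y+z)\setminus Y|\ge|Y|/2$. The left side is even and subadditive in $z$, and $z$ is a sum of $O(\rho\log^2|F|)$ elements of $X\cup-X$.
\end{proof}

Next we attach a measure on a lattice to a family of long sequences.

\begin{lemma}\label{model}
Let $N\to\infty$, $NG=0$ and $|G|\le N^3$. Let $S=\prod g_i$ be a sequence over $G$ of length $(\alpha+o(1))N$, with $\alpha\ge2$ fixed, that has no zero-sum subsequence of length $N$. After deleting $o(N)$ terms, there are a fixed $k\ge1$, a fixed measure $\mu$ on $\Z^k$ and points $\psi_i\in\Z^k$ with the following properties.
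\begin{enumerate}
\item We have $|\{i:\psi_i=z\}|/N\to\mu(z)$ for each $z$. The measure $\mu$ has mass $\alpha$ and finite first moment, and is not supported on a hyperplane.
\item There is a homomorphism $\theta$ from the group generated by the $g_i-g_j$ to $(\Z/N\Z)^k$ with $\theta(g_i-g_j)\equiv\psi_i-\psi_j$.
\item If $c\in\Z^k$ has depth at least $1$, then $\mu$ is supported on a closed half-space whose boundary contains $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1: choice of coordinates.}
A \emph{model} consists of a set $I$ of all but $o(N)$ indices and of points $\phi_i\in\Z^d$, $i\in I$, of size $N^{o(1)}$, with $d$ fixed. A \emph{relation} on $J\subseteq I$ is a vector $a\in\Z^J$ with $\sum a_i(1,\phi_i)=0$, and its \emph{value} is $\sum a_ig_i$. These values form a subgroup $F_J$.

Consider all models, on all subfamilies, for which $\log|F_I|/\log N$ converges. Among those whose limit exceeds the infimum by less than $1/2$, choose one with $d$ minimal. Then
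\begin{equation}\label{nondeg}
\text{every hyperplane of $\R^d$ misses $\gg N$ of the points $\phi_i$.}
\end{equation}
Otherwise we could delete the missed points and drop a coordinate.

Let $\Lambda_J$ be the lattice generated by the $(1,\phi_i)$, $i\in J$. Each vector of size $N^{o(1)}$ in $\Lambda_J$ is an integer combination of these generators of $\ell^1$-norm $N^{o(1)}$. Indeed, there are $N^{o(1)}$ distinct generators, the coefficients outside a maximal independent set can be reduced modulo a non-zero maximal minor of that set, and Cramer's rule bounds the others. Lifting a basis of $\Lambda_J$ of size $N^{o(1)}$ in this way gives a linear right inverse $s$ of $\Z^J\to\Lambda_J$. With $\mathbf e_i$ the unit vectors, the relations $a^{(i)}=\mathbf e_i-s(1,\phi_i)$ have norm at most $R=N^{o(1)}$, where $R\ge2$ is independent of $J$. Every relation $a$ on $J$ equals $\sum a_ia^{(i)}$.

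A \emph{move} is a relation of norm at most $R$ with entries in $\{0,\pm1\}$. Call $J$ \emph{thick} if $|I\setminus J|\le N/\log N$ and each non-empty fibre of $\phi$ on $J$ has at least $\sqrt N$ elements. For thick $J$, each $a^{(i)}$ is a sum of at most $R+1$ moves, as one sees by spreading its entries over distinct indices in the same fibres.

We claim that there is a fixed $\kappa\in(0,1/2)$ such that, for each thick $J$ and each non-trivial character $\chi$ of $F_J$, some move on $J$ has a value $w$ with $\|\chi(w)\|\ge N^{\kappa-1}$. If not, we find $J$ and $\chi$ for which $\chi$ maps the value of $a^{(i)}$ to $\phi_i'/N$, with integers $\phi_i'$ of size $N^{o(1)}$. These integers are not all zero, so $\chi$ has order $N^{1-o(1)}$. The relations of the model $(\phi_i,\phi_i')_{i\in J}$ have values in $\ker\chi$. This lowers the limit by at least $1$, a contradiction.

\step{Step 2: moves covering $F_J$.}
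To \emph{prune} an index set is to delete its fibres with fewer than $\sqrt N$ elements. Prune $I$ to obtain $J$, and start the following round. Reserve $\lceil\sqrt N\rceil$ indices in each fibre of $J$. Then choose moves one at a time on the unused indices, pruning the unused set $J'$ before each choice. If at some point $F_{J'}\ne F_J$, start a new round with $J=J'$.

Otherwise, by the claim and Lemma \ref{expand}, we can choose $O(N^{1-\kappa}\log^3N)$ moves such that the subsums of their values cover more than half of $F_J$. Doing this twice covers $F_J$. There are $O(\log N)$ rounds, and each fibre is pruned at most once. So only $N^{1-\kappa+o(1)}$ indices are ever used or deleted, and the pruned sets remain thick.

We keep only the set $J$ of the last round. Let $E\subseteq J$ consist of the reserved indices and the supports of the moves of that round.

\step{Step 3: a convex body.}
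Translate so that $(g_i,\phi_i)=(0,0)$ for some $i\in J$. Let $\Lambda\le G\times\Z^d$ be generated by the $(g_i,\phi_i)$, so that $(g,0)\in\Lambda$ if and only if $g\in F_J$. Put
\[
L=\{z\in\R^d:(0,Nz)\in\Lambda\},\qquad
Z=\Big\{\frac1N\sum t_i\phi_i:0\le t_i\le1,\ \sum t_i=N\Big\}.
\]
The lattice $L$ contains all $\phi_i$. By \eqref{nondeg}, the points with fibres of size $N^{1-o(1)}$ affinely span $\R^d$. Shifting weight between these fibres shows that $Z-Z$ contains a Euclidean ball of radius $N^{-o(1)}$ about $0$. We assert that
\begin{equation}\label{hollow}
\text{for fixed $\varepsilon>0$, no $z\in L$ satisfies $z+\varepsilon(Z-Z)\subseteq Z$.}
\end{equation}

Suppose that $z$ does. Freeze the weights on $E$: put $t_i=1$ on the negative entries of the moves and on half of the reserved indices of each fibre, and $t_i=0$ on the rest of $E$. This defines a convex set $Z'\subseteq Z$ at Hausdorff distance at most $N^{-\kappa+o(1)}$ from $Z$. Hence $z+\varepsilon(Z-Z)\subseteq Z'+\varepsilon(Z-Z)$, and so $z\in Z'$.

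A vertex of the polytope of weights representing $z$ in $Z'$ has at most $d+1$ non-integral entries. Round them down. Then $\sum t_i(1,\phi_i)$ differs from $(N,Nz)\in\Lambda_J$ by a vector of size $N^{o(1)}$, which we correct by adding and removing reserved indices. We obtain $N$ indices with $\phi$-sum $Nz$. The corresponding terms of $S$ have their sum in $F_J$, and applying suitable moves makes this sum $0$. This contradiction proves \eqref{hollow}.

\step{Step 4: projection.}
Use the norm with unit ball $Z-Z$. We may assume that each successive minimum of $L$ is either $o(1)$ or $\gg1$. Let $V$ be spanned by independent vectors attaining the minima of the first kind, and let $\pi:\R^d\to\R^d/V$ be the projection. Every point of $V$ is within $o(1)$ of $L\cap V$. Hence the non-zero vectors of $\pi(L)$ have quotient norm $\gg1$. Using a reduced basis, we identify $\pi(L)$ with $\Z^k$ in such a way that $\pi(Z-Z)$ is bounded.

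Put $\psi_i=\pi(\phi_i)-p$, where $p\in\Z^k$ is a coordinatewise median. In each coordinate, the sums of the $N$ largest and of the $N$ smallest values differ by $O(N)$. Therefore $\sum|\psi_i|=O(N)$, which together with \eqref{nondeg} gives (1). The map $(g,z)\mapsto\pi(z)\bmod N$ on $\Lambda$ vanishes when $g=0$, which gives (2).

Suppose that $c$ violates (3). For each $u\ne0$ there is then a measure $\nu\le\mu$ of mass $1$ whose barycenter $b$ has $\langle u,b-c\rangle>0$. After a small perturbation, $\nu$ has finite support, on which $\nu<\mu$. Then $b\in\pi(Z)-p$ for all large members of the family. By compactness, $c$ is interior to the convex hull of finitely many such $b$. So $\pi(Z)$ contains a ball of fixed radius about $c+p$.

The centroid $z_0$ of $Z$ satisfies $z_0+\frac1{d+1}(Z-Z)\subseteq Z$. For a small fixed $\tau>0$ there is $z_1\in Z$ such that $z=\tau z_0+(1-\tau)z_1$ projects to $c+p$. Then $z+\frac\tau{d+1}(Z-Z)\subseteq Z$, and $z$ is within $o(1)$ of $L$. This contradicts \eqref{hollow}. If $k=0$, the point $z_0$ gives the same contradiction.
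\end{proof}

A \emph{cluster} is a sequence of length $N-o(N)$ lying in a coset of a subgroup of order $o(N)$.

\begin{lemma}\label{stable}
Let $j\in\{0,1,2\}$, $N\to\infty$, $NG=0$ and $|G|=o(N^{j+1})$. If a sequence $S$ over $G$ has no zero-sum subsequence of length $N$, then $|S|\le(2^j+o(1))N$. If $|S|=(2^j+o(1))N$, then $S$ contains $2^j$ disjoint clusters.
\end{lemma}

\begin{proof}
The case $j=0$ follows from Lemma \ref{reduce}(1). Let $j\ge1$ and argue by induction. We may assume $|S|=(\alpha+o(1))N$ with $\alpha\ge2^j$, and apply Lemma \ref{model}. The image of $\theta$ contains the reduction of a fixed sublattice of finite index in $\Z^k$. Hence $k\le j$ and $|\ker\theta|=o(N^{j+1-k})$. By induction, each atom of $\mu$ has mass at most $2^{j-k}$.

\step{Case 1.} $k=1$. A median in the support of $\mu$ has depth at least $\alpha/2$, so it is an endpoint of the support. It thus has mass $\alpha/2=2^{j-1}$. The neighbouring point of the support also has depth $\alpha/2$, so it is the other endpoint. We conclude by applying the induction hypothesis to the two fibres.

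\step{Case 2.} $k=j=2$. We must show that $\mu$ consists of four atoms of mass $1$. Suppose not, and lower each atom of mass $1$ by a small $\delta>0$. The resulting measure $\mu_\delta$ has mass at least $4-3\delta$. By Theorem \ref{centre}, some $c\in\Z^2$ has $\mu_\delta$-depth at least $1-3\delta/4$. Such points lie in a bounded set, so one point $c$ serves for arbitrarily small $\delta$.

By Lemma \ref{model}(3), $\mu$ is supported on one side of a line $\ell$ through $c$. Tilting $\ell$ about $c$ shows that both closed half-lines of $\ell$ starting at $c$ have $\mu_\delta$-mass at least $1-3\delta/4$. Each of them therefore has $\mu$-mass at least $1$ and is not carried by a single atom.

Suppose $\mu(c)=0$. The terms over $\ell$ number at least $2N-o(N)$ and lie in a coset of a subgroup of order $o(N^2)$. By induction they form two clusters, up to $o(N)$ terms. But terms over two distinct fixed points differ by an element of order $\gg N$, by Lemma \ref{model}(2), and $\ell$ carries at least four atoms. This is impossible.

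Suppose $\mu(c)>0$. Both open half-lines have positive mass, at least $1-\mu(c)$. Take all of the one with the smaller moment about $c$, and balance it with part of the other. After approximating and scaling down, we obtain a finitely supported rational measure $\nu$ on $\ell\setminus\{c\}$, smaller than $\mu$ on its support, with barycenter $c$ and mass $|\nu|\in(1-\mu(c),1)$. So $(|\nu|+o(1))N$ terms not over $c$ can be split into subsequences $Q$ of bounded length, each with $\psi$-barycenter $c$.

Let $v$ be a most frequent term over $c$. All $\sigma(Q)-|Q|v$ lie in $\ker\theta$, which has order $o(N)$. After omitting $o(N)$ of the $Q$, these elements have sum $0$. Lemma \ref{reduce}(1), applied to the fibre over $c$, now completes the product of the remaining $Q$ to a zero-sum subsequence of length $N$, a contradiction.
\end{proof}

We now describe four elements of high multiplicity. For a homomorphism $x$ and a sequence $I$, we abbreviate $x(\sigma(I))$ to $x(I)$.

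\begin{lemma}\label{tetra}
Let $MH=0$ and $|H|=o(M^3)$. Suppose that $v_1,\dots,v_4\in H$ and that $(v_1v_2v_3v_4)^{M-o(M)}$ has no zero-sum subsequence of length $M$. Let $W$ be generated by the $v_i-v_j$, and put
\[
L=\Big\{\lambda\in\tfrac1M\Z^4:\sum\lambda_i\in\Z,\ \sum(M\lambda_i)v_i=0\Big\}.
\]
After renumbering, and translating so that $v_1=0$, the following hold.
\begin{enumerate}
\item $L=\Z^4+\Z\frac1r(1,-1,a,-a)$, where $\gcd(a,r)=1$ and $r=M^3/|W|\to\infty$. Each $v_i-v_j$ with $i\ne j$ has order $M$, and $M^2$ divides $|W|$.
\item There is a homomorphism $x:H\to\Z/M\Z$ with values $0,0,1,1$ at $v_1,\dots,v_4$. In the \emph{parallelogram case} $a\equiv\pm1\pmod r$, we may take $a=-1$, and there is also a homomorphism $y$ with values $0,1,0,1$.
\item Let $I$ be a sequence over $H$ with $|I|=o(M)$, $\sigma(I)\in W$ and $|x(I)|\gg M$. In the parallelogram case assume also $|y(I)|\gg M$. Then $I\prod v_i^{a_i}$ is a zero-sum sequence of length $M$ for some $a_i\ge0$ with $M-a_i\gg M$.
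\item Let $L'=\{\lambda\in L:\lambda_1+\lambda_2=\lambda_3+\lambda_4=1\}$. For some fixed $\varepsilon>0$, the set $L'\cap[\varepsilon,1-\varepsilon]^4$ is non-empty. Outside the parallelogram case it generates $L'$ as an affine lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\lambda\in L$ has non-negative coordinates of sum $1$ and is not a unit vector. As long as some $\lambda_i>2/3$, replace $\lambda$ by $2\lambda-\mathbf e_i$. We reach a point with all coordinates in $[0,2/3]$, against the hypothesis. So Theorem \ref{white} applies. Since $r\mid M$, and points of $L\setminus\Z^4$ have no integral coordinate, (1) follows. Part (2) holds because $\lambda_3+\lambda_4$ is integral on $L$, and so is $\lambda_2+\lambda_4$ when $a=-1$.

The vector $(-s,s,-t,t)$ lies in $L$ if and only if $(s,t)\in\Gamma=\Z^2+\Z\frac1r(1,a)$. We may assume that $\Gamma/\Z^2$ converges, in the Hausdorff metric, to a closed subgroup of $\T^2$, which is infinite. Thus either $\Gamma$ is $o(1)$-dense in $\R^2$, or $\Gamma$ is contained and $o(1)$-dense in a fixed family of lines $us+u't\in\Z$, with $(u,u')\in\Z^2\setminus\{0\}$. In the latter case $r\mid u+au'$, so $uu'\ne0$. Moreover $|u|=|u'|=1$ occurs only in the parallelogram case, where we may take $u=u'=1$.

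(3). Write $-\sigma(I)=\sum(M\lambda_i)v_i$ with $\lambda\in\frac1M\Z^4$, $\sum\lambda_i=1-|I|/M$ and $\lambda_3+\lambda_4\to\vartheta\in(0,1)$. It suffices to move $(\lambda_2,\lambda_4)$ by an element of $\Gamma$ into a fixed compact subset of $(0,1-\vartheta)\times(0,\vartheta)$. This is clear in the dense case. Otherwise $us+u't$ maps this rectangle onto an open interval of length $|u|(1-\vartheta)+|u'|\vartheta$, and we are done if this length exceeds $1$. In the remaining case the interval is $(0,1)$, and $\lambda_2+\lambda_4\equiv-y(I)/M$ stays away from $0$ modulo $1$.

(4). We have $L'=\{(1-s,s,1-t,t):(s,t)\in\Gamma\}$. In the dense case $\Gamma$ has a basis of length $o(1)$. Otherwise the open unit square meets one of the lines, and it meets two consecutive lines if $|u|+|u'|\ge3$. Both assertions follow.
\end{proof}

The last lemma says that a function which is small on zero-sums is close to a character. The fact that its constant is independent of $A$ is what makes $m_0$ absolute.

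Let $A$ be a finite abelian group, and let $h$ and $y$ be the projections of $A\times\T$. Consider a finite family of finite sets $X_i\subseteq A\times\T$. A \emph{selection} is a sequence consisting of at most one element from each $X_i$. We say that $X_i$ \emph{leaves} a subgroup $B$ if $h(X_i)\not\subseteq B$.

\begin{lemma}\label{rigid}
Suppose that more than $2(|A|-|B|)$ of the sets leave $B$, for each proper subgroup $B$ of $A$. Suppose also that $\|y(I)\|\le\delta$ for each selection $I$ with $h(I)=0$ and $|I|\le|A|$. Then there is a character $\chi$ of $A$ such that
\[
\|y(I)-\chi(h(I))\|=O(\delta)
\]
for each selection with $|I|\le|A|$, the implied constant being absolute. The statement remains true if the condition $|I|\le|A|$ is removed in both places.
\end{lemma}

\begin{proof}
The last assertion follows from the first, since any selection has $h$-sum $0$ after the deletion of fewer than $|A|$ terms. We may assume that $|A|>1$ and that $\delta$ is small. We write $\approx$ for equality up to $O(\delta)$, and call a sequence \emph{complete} for a group if its subsums project onto that group. We begin with three observations.

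(a) A selection of length $O(|A|)$ with $h$-sum $0$ splits into $O(1)$ such selections of length at most $|A|$. So its $y$-sum is $\approx0$.

(b) A map $f$ from a finite abelian group to $\T$ with $f(a)+f(a')\approx f(a+a')$ is within $O(\delta)$ of a character. To see this, lift the defect to a small real cocycle and subtract from $f(a)$ its average over $a'$.

(c) If at least $k(|A|-|B|)$ sets leave each proper subgroup $B$, then there are $k$ complete selections of length less than $|A|$ from disjoint subfamilies. Indeed, let $k$ selections take turns, each incomplete one adding an element that enlarges its set $Y$ of $h$-subsums. At the $s$-th turn of an incomplete selection, $|Y|\ge s$ and fewer than $ks$ sets are used. The stabilizer $B$ of $Y$ satisfies $|Y|\le|A|-|B|$. So some unused set leaves $B$, and $Y$ can be enlarged.

\step{Step 1: a subgroup.}
Take a complete selection $R_0$ of length less than $|A|$. From the other sets select $|A|$ elements with $h\ne0$, and let $Q$ be a minimal subsequence of these with $|h(\Sigma^*(Q))|\le|Q|$. By minimality, deleting any one term of $Q$ leaves $h(\Sigma^*(Q))$ unchanged. This set is therefore the subgroup $B$ generated by $h(Q)$, and $b=|B|=|Q|\ge2$.

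Comparing subsums of $Q$ by means of $R_0$, we find $f:B\to\T$ with $f(0)=0$ and $y(I)\approx f(h(I))$ for all $I\mid Q$. We show that $f$ is close to a character. Call $c\in B$ a \emph{period} if $f(a+c)\approx f(a)+f(c)$ for all $a\in B$. If $Q'\mid Q$ is complete for $B$, then all $h$-subsums of $Q(Q')^{-1}$ are periods. In particular the terms of $h(Q)$ are periods, so the periods generate $B$. It suffices to find $\gg b$ periods. For then, by Kneser's theorem, every element of $B$ is a sum of $O(1)$ periods, and (b) applies. We may thus assume $b\ge40$. Put $p=\lceil b/10\rceil$.

Suppose first that $Q$ contains $p$ disjoint pairs $g,g'$ with $h(g)\ne\pm h(g')$. Choose $Q'\mid Q$ of length $b-p$ containing them, and let $B'$ be the stabilizer of $h(\Sigma^*(Q'))$. Each pair has four distinct $h$-subsums. So if $B'$ were trivial, Kneser's theorem would give at least $b+1$ subsums in $B$. If $0\ne B'\ne B$, then at most $|B'|-1$ terms of $Q'$ lie over $B'$, by the minimality of $Q$. With \textbf{K} this gives $|Q'|\le|B'|+b/|B'|-3<b/2$, which is false. Hence $Q'$ is complete for $B$. By minimality again, its complement provides more than $p$ periods.

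Otherwise more than $4b/5$ terms of $h(Q)$ equal $\pm c$ for some $c$, and $c$ generates $B$ by minimality. We may assume that $k\ge2b/5$ of them equal $c$. The progressions $a+\{0,c,\dots,kc\}$, with $a$ an $h$-subsum of the other terms, cover $B$. Along each of them, $i$ steps change $f$ by $\approx f(ic)$. For $j\le k$, any progression $u,u+c,\dots,u+jc$ is a segment of one of them or the concatenation of two such segments. Since $c$ is a period, in the second case we get, for some $i$,
\[
f(u+jc)-f(u)\approx f(ic)+f(c)+f((j-i-1)c)\approx f(jc).
\]
Thus $0,c,\dots,kc$ are periods.

So $f$ is close to a character of $B$. Extending it to $A$ and subtracting it from $y$, we may assume $y\approx0$ on $\Sigma^*(Q)$.

\step{Step 2: the quotient.}
Let $B\le B'<A$ and $e=(|A|-|B'|)/b$. At least $2be+1-b\ge3e$ of the sets not used by $Q$ leave $B'$. By (c), these sets give three disjoint selections $R_1,R_2,R_3$ that are complete for $A/B$. For $a\in A/B$, let $f_i(a)$ be the $y$-sum of a subsequence of $R_i$ over $a$, with $f_i(0)=0$. Completing by a subsequence of $Q$ shows that
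\[
f_1(a)+f_2(a')+f_3(-a-a')\approx0.
\]
Hence $f_1(a)\approx f_2(a)\approx-f_3(-a)$, and (b) applies to $f_1$. After subtracting a character of $A/B$ we have $f_3\approx0$. Consequently $y\approx0$ on all subsums of $QR_1$ and of $QR_2$, and both are complete for $A$.

It follows that a selection of length at most $|A|$ has $y$-sum $\approx0$ if it avoids the sets used by $QR_1$, or those used by $QR_2$. This applies to the subsequences of $R_0$, so the same holds for a selection avoiding the sets used by $R_0$. Every selection is a product of three selections of these kinds.
\end{proof}

We shall combine Lemma \ref{rigid} with the following remark. If all subsums of a sequence over $\Z/N\Z$ are $o(N)$, then the absolute values of its terms have sum $o(N)$. To see this, add the positive terms one at a time, and likewise the negative ones.

\section{Proofs of the main results}

If Theorem \ref{upper} fails for every $m_0$, there is a family of counterexamples with $q=o(M)$. We treat the cases $M=N$ and $M<N$ separately.

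\begin{proof}[Proof of Theorem \ref{upper} for $M=N$]
Let $S$ be a reduced sequence of length $4N+4q-7$ with no zero-sum subsequence of length $N$. By Lemma \ref{stable} it contains four disjoint clusters. As $S$ is reduced and all multiplicities are less than $N$, there are four distinct elements $v_1,\dots,v_4$ of multiplicity $N-o(N)$. The other terms form a sequence $T$ of length $o(N)$. We use the notation of Lemma \ref{tetra}, with $v_1=0$.

Choose a minimal subgroup $G'\supseteq W$ containing at least $4N+4|G'|/N^2-7$ terms. Discard the terms outside it, and replace $G$ by $G'$ and $q$ by $|G'|/N^2$. Put $A=G/W$. By minimality, for each proper subgroup $B$ of $A$,
\begin{equation}\label{robust}
\text{more than $4(|A|-|B|)$ terms of $T$ have their image outside $B$.}
\end{equation}
Call $I\mid T$ \emph{closed} if $\sigma(I)\in W$. To \emph{correct} $x$ or $y$ is to subtract from it a homomorphism that factors through $A$.

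\step{Step 1.} \emph{We may assume that $x(I)=o(N)$ for all $I\mid T$.}

Outside the parallelogram case, this holds for closed $I$ by Lemma \ref{tetra}(3). Lemma \ref{rigid}, applied to the singletons $\{(g+W,x(g)/N)\}$ with $g\mid T$, then gives the required correction.

In the parallelogram case, call $I$ \emph{$x$-large} if $|x(I)|\gg N$, and similarly for $y$. Exchanging $v_2$ and $v_3$ exchanges $x$ and $y$. No closed sequence is large for both, by Lemma \ref{tetra}(3). Hence a closed $x$-large sequence and a closed $y$-large sequence are never disjoint, as their product would be large for both. Let $I_x$ be a closed $x$-large sequence of length at most $|A|$ if there is one, and the empty sequence otherwise. Define $I_y$ likewise.

Suppose that exactly one of them is empty, say $I_x$. By Lemma \ref{rigid} we can correct $x$ so that it is $o(N)$ on all subsequences of length at most $|A|$. It is also $o(N)$ on the closed subsequences of $TI_y^{-1}$. Every subsequence of $T$ is a product of two sequences of the first kind and one of the second, so we are done.

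Suppose that both or neither are empty. Since $|A|\le2(|A|-|B|)$ for proper $B$, Lemma \ref{rigid} applies to $x$ on $TI_y^{-1}$ and to $y$ on $TI_x^{-1}$. Correct both accordingly. By \eqref{robust}, more than $2|B|([A:B]-2)$ of the terms in neither $I_x$ nor $I_y$ have their image outside $B$. By \textbf{K}, these terms form a complete sequence for $A$. A minimal complete subsequence $R$ has length less than $|A|$, so $x$ and $y$ are $o(N)$ on its subsums.

Any subsequence of $T$ can be made closed by changing its part in $R$. Hence no subsequence of $T$ is large for both $x$ and $y$. If $I$ were $x$-large and $J$ were $y$-large, then one of $I\cap J$, $I\setminus J$, $J\setminus I$ would be $x$-large and another $y$-large, and their product would be both. So one of $x$ and $y$ is $o(N)$ throughout, which completes Step 1.

\step{Step 2.} Regard $x(g)$ as an integer of least absolute value. Then $\sum_{g\mid T}|x(g)|=o(N)$. Passing to $S-v_3$ and $-x$ replaces the values $x(g)$ by $1-x(g)$, and exchanges $v_1,v_2$ with $v_3,v_4$. So we may assume that at least $2N+2q-3$ terms of $S$ have $x\le0$.

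For $g\mid T$ with $x(g)=-j\le0$, the \emph{packets} of $g$ are the $j+1$ sequences
\[
g\,v_3^{j-i}v_4^{i},\qquad 0\le i\le j.
\]
They have length $j+1$, and their sums lie in $\ker x$, a group of order $qN$. For $\langle v_2\rangle\le K\le\ker x$, let $T_K$ consist of those $g\mid T$ with $x(g)\le0$ all of whose packets have sum in $K$. Choose $K$ minimal with
\begin{equation}\label{count}
\mathsf v_{v_1}(S)+\mathsf v_{v_2}(S)+|T_K|\ge2N+2|K|/N-3.
\end{equation}
Let $z:K\to\Z/N\Z$ be a homomorphism with $z(v_2)=1$. For $g\mid T_K$, let $X_g$ be the set of pairs $(w+\langle v_2\rangle,z(w)/N)$, where $w$ runs over the sums of the packets of $g$. By the minimality of $K$, these sets satisfy the first hypothesis of Lemma \ref{rigid} for the group $K/\langle v_2\rangle$.

A product $I$ of packets of distinct terms is a subsequence of $S$ of length $o(N)$. If $\sigma(I)=bv_2$ with $b\gg N$ and $N-b\gg N$, then $Iv_1^{b-|I|}v_2^{N-b}$ is a zero-sum subsequence of length $N$. So $z(I)=o(N)$ whenever $\sigma(I)\in\langle v_2\rangle$. By Lemma \ref{rigid} we may change $z$, keeping $z(v_2)=1$, so that $z(I)=o(N)$ for all products of packets of distinct terms of $T_K$. Put $P=\ker z$, of order $|K|/N\le q$.

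\step{Step 3.} The element $v_4-v_3$ has order $N$, so it is not in $P$. Hence the $z$-sums of the packets of $g\mid T_K$, regarded as integers of size $o(N)$, form an arithmetic progression of $j+1$ distinct integers. Choose a packet whose $z$-sum $b_g$ is not in $\{1,\dots,j\}$. By the remark after Lemma \ref{rigid}, $\sum|b_g|=o(N)$.

If $b_g\le0$, append $v_2^{-b_g}$ to this packet and give the result type $1$. If $b_g\ge j+1$, append $v_1^{b_g-j-1}$ and give the result type $2$. A sequence $Q$ of type $i$ contains no $v_i$ and satisfies $\sigma(Q)-|Q|v_i\in P$.

By \eqref{count}, for some $i\in\{1,2\}$ there are at least $N+|P|-1-\mathsf v_{v_i}(S)$ sequences of type $i$. Omitting at most $|P|-1$ of them, we obtain a product $I\mid S$ with $\sigma(I)=|I|v_i$ and $N-\mathsf v_{v_i}(S)\le|I|=o(N)$. Then $Iv_i^{N-|I|}$ is a zero-sum subsequence of $S$ of length $N$, a contradiction.
\end{proof}

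\begin{proof}[Proof of Theorem \ref{upper} for $M<N$]
Put $n=N/M\ge2$, so that $MG\simeq C_n$. Let $H=G/MG$, of order $qM^2$, and denote images in $H$ by bars. All asymptotic notions, including clusters, now refer to $M$. A \emph{block} is a sequence of length $M$ with sum in $MG$, and a \emph{double block} is one of length $2M$ with sum in $MG$. By Lemma \ref{stable}, a sequence without blocks has length at most $4M+o(M)$.

Let $S$ be a reduced sequence of length $2N+2M+2q-5$ with no zero-sum subsequence of length $N$. We can extract $2n-2$ disjoint blocks. By Theorem \ref{known}(3), their sums form a sequence $b^{n-1}(b')^{n-1}$. Remove $n-2$ blocks of each kind from $S$, leaving a sequence $V$ of length $6M+2q-5$. Put $\omega=b+b'$. Then:
\begin{itemize}
\item[\textbf{V1}.] Two disjoint blocks of $V$ have different sums.
\item[\textbf{V2}.] Every double block of $V$ has sum $\omega$.
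\end{itemize}
The first assertion follows from Theorem \ref{known}(3). The second holds because every element of $MG\setminus\{-\omega\}$ is the sum of $n-2$ removed blocks. Together they show that $V$ has no three disjoint blocks. A \emph{remainder} is the complement in $V$ of two disjoint blocks; it contains no block.

\step{Step 1.} \emph{Up to $o(M)$ terms, each remainder consists of $M$ copies of each of four distinct elements.}

By Lemma \ref{stable}, a remainder contains disjoint sequences $C_1,\dots,C_4$ whose images are clusters. It suffices to show that $C_1$ is constant up to $o(M)$ terms. Let $\overline{C_1}$ lie in a coset of $P$, where $|P|=o(M)$. As long as a coset of a proper subgroup of $P$ contains all but at most $4|P|$ of its terms, pass to that coset and that subgroup. This loses $o(M)$ terms in all.

Choose disjoint pairs $\{g,g'\}$ in $C_1$, each enlarging the sumset $Y=\sum\{g,g'\}\subseteq G$, until $|Y|>|P|$. If the process stops earlier, the unused terms lie in a coset of the stabilizer of $Y$, which has order at most $|P|$. We are then done, because $S$ is reduced. Otherwise at most $|P|$ pairs yield two transversals $I,I'$ with $\sigma(I)-\sigma(I')\in MG\setminus\{0\}$. Run the same process in $H$ on the unused terms. By the choice of $P$, it produces fewer than $|P|$ further pairs whose sumset in $H$ is a full coset of $P$.

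Apply Lemma \ref{reduce}(1) to the rest of $\overline{C_1}$ and to the other three clusters, and let $u_1,\dots,u_4$ be the most frequent terms used there. These satisfy the hypothesis of Lemma \ref{tetra}. Take a point $\lambda$ as in part (4) of that lemma, and a transversal $J$ of the further pairs with $\overline{\sigma(IJ)}=|IJ|u_1$. By Lemma \ref{reduce}(1), terms outside all the pairs complete $IJ$ to a double block having $M\lambda_i$ terms in $C_i$. Replacing $I$ by $I'$ gives a double block with a different sum, contrary to \textbf{V2}.

\step{Step 2.} Let $v_1,\dots,v_4$ be the four elements of one remainder, and let $T$ consist of the terms of $V$ different from them. \emph{Then $|T|=o(M)$, two of the $v_i$ have multiplicity $2M+o(M)$ in $V$, and the other two have multiplicity $M+o(M)$.}

Suppose $|T|\gg M$. For a small fixed $\varepsilon>0$, set aside $\lfloor\varepsilon M\rfloor$ terms of $T$ and as many copies of each $v_i$. The other terms of $V$ contain two disjoint blocks, and the resulting remainder contradicts Step 1. So the limits of the $\mathsf v_{v_i}(V)/M$ have sum $6$. They are at least $1$, and at most $2$ by \textbf{V1}. At most two of them exceed $1$, as there are no three disjoint blocks. This proves the assertion.

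\step{Step 3.} Apply Lemma \ref{tetra} to the $\bar v_i$, translating so that $v_1=0$. For $\lambda\in L$ put $\beta(\lambda)=\sum(M\lambda_i)v_i\in MG$, and let $\beta_i=Mv_i$. \emph{We may assume that}
\begin{equation}\label{split}
\beta_1+\beta_2\ne\omega\quad\text{and}\quad\beta_3+\beta_4\ne\omega.
\end{equation}

The $\beta_i$ are not all equal, by Step 2 and \textbf{V1}. By \textbf{V2}, $\beta=\omega$ on $L'\cap[\varepsilon,1-\varepsilon]^4$ for each fixed $\varepsilon>0$. Outside the parallelogram case, Lemma \ref{tetra}(4) gives $\beta=\omega$ on $L'$. Thus $\beta_1=\beta_2\ne\beta_3=\beta_4$ and $\omega=\beta_1+\beta_3$, which implies \eqref{split}.

In the parallelogram case, the affine function $\beta(1-s,s,s,1-s)$ of $s\in\frac1r\Z$ equals $\omega$ at two consecutive points, hence everywhere. So $\beta_1+\beta_4=\beta_2+\beta_3=\omega$. If both $\beta_1+\beta_2$ and $\beta_1+\beta_3$ were $\omega$, all $\beta_i$ would be equal. Exchanging $v_2$ and $v_3$ if necessary, we obtain \eqref{split}.

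\step{Step 4.} \emph{If $I\mid T$ and $\overline{\sigma(I)}\in W$, then $x(\bar I)=o(M)$.}

Suppose not. A block as in Lemma \ref{tetra}(3) would leave room for two more blocks, by Step 2. So we are in the parallelogram case and $y(\bar I)=o(M)$. Let $-x(\bar I)/M$ tend to $\vartheta\in(0,1)$ modulo $1$. We may adjust multiplicities by any vector of $ML$, and $r\to\infty$. Hence there is a double block $I\prod v_i^{M\lambda_i}$ of $V$ with
\[
\lambda=(1-\tfrac\vartheta2,\,1-\tfrac\vartheta2,\,\tfrac\vartheta2,\,\tfrac\vartheta2)+o(1).
\]
Take $\lambda^0=(\frac12,\frac12,\frac12,\frac12)+o(1)$ in $L'$. The coordinates of $\lambda+\lambda^0-(1,1,0,0)$ also have limits in $(0,1)$, so this vector gives a second double block of $V$. The two sums differ by $\omega-\beta_1-\beta_2\ne0$, contrary to \textbf{V2}.

\step{Step 5.} Choose a minimal subgroup $H'\supseteq W$ containing at least $6M+2|H'|/M^2-5$ terms of $\overline V$. Discard the other terms, and replace $H$ by $H'$ and $q$ by $|H'|/M^2$. By minimality and Step 4, Lemma \ref{rigid} applies to $T$, the group $H/W$ and the function $x/M$. So we may assume that $\sum_{g\mid T}|x(\bar g)|=o(M)$, and we regard these values as integers.

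By the symmetry used in the previous proof, we may assume that at least $3M+q-2$ terms of $V$ have $x\le0$. By \eqref{split} and \textbf{V2}, exactly one of $v_1,v_2$ and exactly one of $v_3,v_4$ has multiplicity $2M+o(M)$. Renumbering and translating, we may assume that these are $v_1=0$ and $v_3$.

For each term $g\ne v_1$ of $V$ with $x(\bar g)=-j\le0$, form the sequence $gv_3^j$. The image of its sum lies in $\ker x$, a group of exponent $M$ and order $qM$. By Theorem \ref{known}(2), omitting at most $M+q-2$ of these sequences leaves a product $Z'\mid V$ with sum in $MG$ and
\[
2M-\mathsf v_{v_1}(V)\le|Z'|\le M+o(M).
\]
Thus $Z=Z'v_1^{2M-|Z'|}$ is a double block of $V$, and all but $o(M)$ of its terms equal $v_1$ or $v_2$.

If $v_1^M\mid Z$, then $v_1^M$, $Z(v_1^{M})^{-1}$ and $v_3^M$ are three disjoint blocks, which is impossible. So both $v_1$ and $v_2$ have multiplicity $M+o(M)$ in $Z$. Take $\lambda^0$ as in Lemma \ref{tetra}(4), and add $M(\lambda^0-(1,1,0,0))$ to the multiplicities of $v_1,\dots,v_4$ in $Z$. We get a double block of $V$ whose sum differs from $\sigma(Z)$ by $\omega-\beta_1-\beta_2\ne0$. This contradicts \textbf{V2}.
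\end{proof}

\begin{proof}[Proof of Theorems \ref{eta} and \ref{EGZ}]
Let $f,e_1,e_2$ be a basis of $G$, with orders $q\mid M\mid N$. Adjoining $N-1$ zeros to a sequence shows that $\mathsf s(G)\ge\eta(G)+N-1$. In view of Theorem \ref{upper}, only the lower bounds for $\eta(G)$ are needed. We recall the standard examples. If $M=N$, take
\[
f^{q-1}\prod_{v\in\{e_1,\,e_2,\,e_1+e_2\}}v^{N-1}(v+f)^{q-1},
\]
of length $3N+4q-7$. If $M<N$, take
\[
f^{q-1}e_1^{M-1}e_2^{N-1}(e_2+f)^{q-1}(e_2+e_1)^{M-1},
\]
of length $N+2M+2q-5$. In a zero-sum subsequence of length at most $N$, all terms have the same $e_2$-coordinate, and in the first example also the same $e_1$-coordinate. The stated multiplicities then force the subsequence to be empty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Dk}]
In the same notation, $f^{q-1}e_1^{M-1}e_2^{kN-1}$ shows that $\mathsf D_k(G)\ge q+M+kN-2$. As $N\ge2M$, Theorem \ref{eta} gives $\eta(G)\le\mathsf D(G)+N$. From a sequence of length $\mathsf D(G)+(k-1)N$ we can therefore remove $k-1$ non-empty zero-sum subsequences of length at most $N$, and at least $\mathsf D(G)$ terms remain.
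\end{proof}

\end{document}
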